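\documentclass[final,3p,times,sort]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ecd}{ecd}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{frontmatter}

\title{The equitable colorability defect bounds the local chromatic number\\ of general Kneser hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
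Abyazi Sani and Alishahi [{\it European Journal of Combinatorics,} 2018] proved that a proper coloring of the general Kneser hypergraph $\KG^r(\HH)$ uses at least $\lceil \ecd^r(\HH)/(r-1)\rceil$ colors, where $\ecd^r$ is the equitable colorability defect. We show that, for every prime power $r\geq 4$, this many colors already appear in the closed neighborhood of a single set of $r-1$ vertices. In other words, their bound holds for the local chromatic number. The same is true for $r=3$ outside a finite range of values of the defect, and for every $r\geq 3$ when the defect is large compared with the sizes of the edges of $\HH$. Intersection multiplicities are allowed. This replaces the denominator $r$ in the local bound of Meunier [{\it The Electronic Journal of Combinatorics,} 2014] by the optimal denominator $r-1$. In particular, the local chromatic number of $\KG^r(n,k)$ equals its chromatic number for every prime power $r\geq 3$ and $n\geq rk$, and for every $r\geq 3$ and $n\geq 2rk$.
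\end{abstract}

\end{frontmatter}

\section{Introduction and Main Results}

Throughout, $\HH=([n],E(\HH))$ is a hypergraph on $[n]=\{1,\ldots,n\}$ whose edges are nonempty. A subset of $[n]$ is {\it independent} if it contains no edge, and a vertex coloring of a hypergraph is {\it proper} if no edge is monochromatic. The {\it general Kneser hypergraph} $\KG^r(\HH)$ has the edges of $\HH$ as its vertices, and $r$ of them form an edge when they are pairwise disjoint. If $E(\HH)$ consists of all $k$-subsets of $[n]$, we write $\KG^r(n,k)$. By the theorems of Lov\'asz~\cite{Lov} for $r=2$ and of Alon, Frankl, and Lov\'asz~\cite{AFL} in general,
\begin{equation}\label{eq:AFL}
\chi(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil\qquad (n\geq rk).
\end{equation}

The local chromatic number asks how many colors must be visible from one place, no matter how many are used in total. It was introduced for graphs by Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl, and Seress~\cite{EFH} and for hypergraphs by Meunier~\cite{Meu}. Consider an $r$-uniform hypergraph with at least one edge, and let $A$ be obtained from an edge by removing one vertex. Let $\cN[A]$ consist of the vertices of $A$ and of all vertices that complete $A$ to an edge. The {\it local chromatic number} is
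$$\chi_\ell=\min_c\max_A|c(\cN[A])|,$$
where $c$ ranges over all proper colorings. Thus $\chi_\ell\leq\chi$. One consequence of our work is the following strengthening of~\eqref{eq:AFL}.

\begin{theorem}\label{thm:usual}
Let $r\geq 3$, $k\geq 1$, and $n\geq rk$. If $r$ is a prime power or $n\geq 2rk$, then
$$\chi_\ell(\KG^r(n,k))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil.$$
\end{theorem}

Our main results concern arbitrary hypergraphs, in the setting of Ziegler~\cite{Zie}. For a vector $\bs=(s_1,\ldots,s_n)$ of nonnegative integers, a family of subsets of $[n]$, with repetitions allowed, is {\it $\bs$-disjoint} if each $i$ lies in at most $s_i$ of its members. It is {\it equitable} if the sizes of its members differ by at most one, and its {\it total size} is the sum of these sizes. Assume that $1\leq s_i<r$ for all $i$, and put $\bar n=\sum_i s_i$. The hypergraph $\KG^r_{\bs}(\HH)$ has vertex set $E(\HH)$, and its edges are the $\bs$-disjoint multisets of $r$ edges of $\HH$. The definition of $\chi_\ell$ applies to it, with $A$ a multiset. The {\it colorability defect} $\cd^r_{\bs}(\HH)$ is $\bar n$ minus the largest total size of an $\bs$-disjoint family of $r$ independent sets. Allowing only equitable families gives the {\it equitable colorability defect} $\ecd^r_{\bs}(\HH)\geq\cd^r_{\bs}(\HH)$. We omit the subscript when $\bs=(1,\ldots,1)$.

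Improving on the bounds of Dol'nikov~\cite{Dol}, K\v{r}\'{\i}\v{z}~\cite{Kri}, and Ziegler~\cite{Zie}, Abyazi Sani and Alishahi~\cite{AA} proved that
\begin{equation}\label{eq:AA}
\chi(\KG^r_{\bs}(\HH))\geq\left\lceil\frac{\ecd^r_{\bs}(\HH)}{r-1}\right\rceil
\end{equation}
for every $r\geq2$, as long as each $s_i$ is smaller than the largest prime factor of $r$. Later work on bounds of this kind has treated larger multiplicities, restricted vertex sets, and small intersections~\cite{AJS,ACCFS,AJ1,AJ2}.

For prime $r$, Inequality~\eqref{eq:AA} is derived in~\cite{AA} from a colorful theorem that extends one of Meunier~\cite{Meu}. It states that every proper coloring contains a complete $r$-partite subhypergraph on $t=\ecd^r_{\bs}(\HH)$ vertices whose parts have almost equal sizes and contain no repeated color. A part therefore carries about $t/r$ colors, rather than $t/(r-1)$. By Meunier's argument, this gives
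\begin{equation}\label{eq:Meu}
\chi_\ell(\KG^r_{\bs}(\HH))\geq\min\left\{\left\lceil\frac tr\right\rceil+1,\ \left\lceil\frac t{r-1}\right\rceil\right\}\qquad(r\text{ prime}).
\end{equation}
Meunier proved~\eqref{eq:Meu} for $\bs=(1,\ldots,1)$, with $t$ given by the colorability defect or by the alternation number, and asked whether it holds for non-prime $r$. Alishahi~\cite{Ali} extended it to a topological parameter $t$, again for primes and with denominator $r$.

We show that a single part can carry the full number of colors in~\eqref{eq:AA}. A {\it colorful $M$-star} in a colored $r$-uniform hypergraph consists of vertices $f_1,\ldots,f_{r-1}$ and of vertices $e_1,\ldots,e_M$ with pairwise distinct colors, such that $\{f_1,\ldots,f_{r-1},e_j\}$ is an edge for every $j$.

\begin{theorem}\label{thm:main}
Let $r\geq3$ be a prime power, let $1\leq s_i<r$ for each $i\in[n]$, and suppose that $\KG^r_{\bs}(\HH)$ has an edge. Put
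$$M=\left\lceil\frac{\ecd^r_{\bs}(\HH)}{r-1}\right\rceil.$$
\begin{itemize}
\item[{\rm (a)}] If $M\geq12$, then every proper coloring of $\KG^r_{\bs}(\HH)$ contains a colorful $M$-star.
\item[{\rm (b)}] We have $\chi_\ell(\KG^r_{\bs}(\HH))\geq M$, except possibly when $r=3$ and $5\leq M\leq11$.
\item[{\rm (c)}] If $M$ is defined with $\cd^r_{\bs}$ in place of $\ecd^r_{\bs}$, then {\rm (a)} holds for $M\geq5$ and {\rm (b)} holds without exception.
\end{itemize}
\end{theorem}

By~\eqref{eq:AFL}, the number $M$ cannot be increased. The theorem also answers Meunier's question on the local chromatic number for prime powers. For the remaining values of $r$, we reach the same conclusion when the defect is large.

\begin{theorem}\label{thm:all}
Let $r=qh$, where $q\geq3$ is a prime power and $h\geq2$. Let $1\leq s_i<q$ for each $i\in[n]$, and let $k$ be a positive integer with $\sum_{i\in e}s_i\leq k$ for every $e\in E(\HH)$. If $M=\lceil\ecd^r_{\bs}(\HH)/(r-1)\rceil\geq 6k+4$, then every proper coloring of $\KG^r_{\bs}(\HH)$ contains a colorful $M$-star. In particular, $\chi_\ell(\KG^r_{\bs}(\HH))\geq M$.
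\end{theorem}

If $r$ is not a prime power, its largest prime factor can serve as $q$, so Theorem~\ref{thm:all} covers all multiplicities allowed in~\eqref{eq:AA}. We have not been able to remove the condition $M\geq 6k+4$ or the exception in Theorem~\ref{thm:main}(b); see Conjecture~\ref{conj}. Our results complement the balanced colorful theorem of~\cite{AA} and do not imply it.\\

\noindent{\bf Plan.}
Section~\ref{sec:proofs} begins with an equivariant index and a bound on the index of certain complexes of fractional partitions. From this bound we derive Theorems~\ref{thm:main} and~\ref{thm:all}. In Section~\ref{sec:compare}, we prove Theorem~\ref{thm:usual}, compare our results with the earlier bounds, and discuss the cases left open.

\section{Proofs of the main results}\label{sec:proofs}

We work in the polytope of fractional partitions of $[n]$. Its vertices are genuine partitions, while each face gives a cover of $[n]$ by overlapping sets. Proposition~\ref{prop:key} says that the faces in which every set of the cover sees few colors form a complex of small index. Consequently, some cover with little overlap has many colors in all its sets. It then remains to find $r-1$ edges outside one of these sets.

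\subsection{Basic Tools}\label{sec:tools}

Let $q=p^\alpha$ be a prime power and $G=(Z_p)^\alpha$. All cohomology has coefficients in $\Fp$, and we refer to~\cite{Bro} for group cohomology. The quotient of $H^*(G)$ by its nilpotent elements is a polynomial ring, so a product of non-nilpotent classes is non-nilpotent. Moreover, for every proper subgroup $G'$, some non-nilpotent class restricts to zero on $G'$. To obtain one, pull back a generator of $H^2(Z_p)$ along a surjection $G\to Z_p$ that kills $G'$.

A {\it $G$-poset} is a finite poset $P$ on which $G$ acts by automorphisms. Let $C(P)$ be the augmented cochain complex of its order complex, graded so that chains with $d$ elements have degree $d$. Thus $C^0(P)=\Fp$ and $H^d(C(P))=\tilde H^{d-1}(P)$. Let $T_d(P)\subseteq C(P)$ be the subcomplex formed by the cochains of degree less than $d$ and the cocycles of degree $d$. The projection onto degree zero is a map of complexes $T_d(P)\to\Fp$, and it induces a map in hypercohomology
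$$\mathbb H^*(G;T_d(P))\longrightarrow H^*(G).$$
We define $\ind P$ as the least $d\geq0$ for which the image contains a non-nilpotent class, and as $\infty$ if there is no such $d$. Note that $\ind\varnothing=0$. This is a variant of Volovikov's index~\cite{KV,Vol}, and (ii) below is the analogue of Sarkaria's inequality (see~\cite{Mat}). We identify a polytopal complex $W$ with its poset of nonempty faces, and write $W^{(d)}$ for its $d$-skeleton.

\begin{lemma}\label{lem:index}
Let $P$ and $Q$ be $G$-posets.
\begin{itemize}
\item[{\rm (i)}] If there is an equivariant map $P\to Q$ that preserves or reverses the order, then $\ind P\leq\ind Q$.
\item[{\rm (ii)}] If $P$ is partitioned into invariant subsets $P_1$ and $P_2$, then $\ind P\leq\ind P_1+\ind P_2$.
\item[{\rm (iii)}] If $G$ fixes an element of $P$, then $\ind P=\infty$. Otherwise, $\ind P$ is at most the largest number of elements in a chain of $P$.
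\item[{\rm (iv)}] If $G$ acts on a polytopal complex $W$, then $\ind W^{(d)}\geq\min\{\ind W,\,d+1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from naturality. For (ii), the order complex of $P$ lies in the join of the order complexes of $P_1$ and $P_2$. This gives an equivariant map of complexes $C(P_1)\otimes C(P_2)\to C(P)$ that commutes with the projections to $\Fp$. It sends $T_{d_1}(P_1)\otimes T_{d_2}(P_2)$ into $T_{d_1+d_2}(P)$, and we take the cup product of two classes with non-nilpotent images.

If $P$ is a single point, then every $T_d(P)$ is acyclic. Together with (i), this proves the first statement of (iii). Now let $P$ be an antichain without a fixed element. Then $T_1(P)$ is the complex $\Fp\to\Fp^P$. By the long exact sequence and Shapiro's lemma, the image in $H^*(G)$ consists of the classes that vanish on all stabilizers. The stabilizers are proper subgroups, so a product of non-nilpotent classes, one for each stabilizer, lies in the image. Hence $\ind P\leq1$. A general $P$ splits by height into invariant antichains, and (ii) applies.

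For (iv), restriction to $W^{(d)}$ is an isomorphism on $\tilde H^j$ for $j\leq d-1$. Therefore $T_i(W)\to T_i(W^{(d)})$ is a quasi-isomorphism for $i\leq d$. So if $\ind W^{(d)}=i\leq d$, then $\ind W\leq i$.
\end{proof}

We shall often use the following case of (i) and (iii): a $G$-poset with a monotone equivariant map to the nonempty proper subsets of $G$ has index at most $q-1$.

Let $1\leq s_i<q$ for all $i$, and consider the product of hypersimplices
$$\Pi=\Big\{x\in[0,1]^{[n]\times G}\colon \sum_{a\in G}x_{ia}=s_i\text{ for each }i\in[n]\Big\}.$$
We regard $\Pi$ as the complex of all its faces, with $G$ acting by translation on the second index. The top face is fixed, so $\ind\Pi=\infty$. For a face $\sigma$, take a point $x$ in its relative interior and put
$$L_a(\sigma)=\{i\colon x_{ia}=1\},\qquad U_a(\sigma)=\{i\colon x_{ia}>0\},\qquad Z_a(\sigma)=U_a(\sigma)\setminus L_a(\sigma).$$
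As $\sigma$ grows, $L_a$ shrinks and $U_a$ grows. The family $(L_a(\sigma))_{a\in G}$ is $\bs$-disjoint. The vertices of $\sigma$ are the $0$--$1$ points $v\in\Pi$ with $L_a(\sigma)\subseteq L_a(v)\subseteq U_a(\sigma)$ for all $a$. If $i$ lies in exactly $f>0$ of the sets $Z_a(\sigma)$, then it contributes $f-1$ to $\dim\sigma$, and its $f$ fractional coordinates add up to an integer between $1$ and $f-1$. It follows that
\begin{equation}\label{eq:sizes}
\sum_a|L_a(\sigma)|\geq\bar n-\dim\sigma\qquad\text{and}\qquad\sum_a|U_a(\sigma)|\leq\bar n+\dim\sigma.
\end{equation}

Let $\cS$ be a {\it hereditary} family of subsets of $[n]$, that is, one closed under taking subsets. Let $\Pi[\cS]$ be the subcomplex of those faces $\sigma$ with $U_a(\sigma)\in\cS$ for all $a$. Write $\cS_R$ for the family of all sets of size at most $R$.

\begin{lemma}\label{lem:room}
Let $W$ be an invariant subcomplex of $\Pi$ with $\ind W>N\geq 0$. If every $\sigma\in W^{(N)}$ has $U_a(\sigma)\in\cS$ for at least one $a$, then $\ind\Pi[\cS]\geq N-q+2$. In particular, $\ind\Pi[\cS_R]\geq qR-\bar n+1$.
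\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}(iv), $\ind W^{(N)}\geq N+1$. On $W^{(N)}\setminus\Pi[\cS]$, the set $\{a\colon U_a\notin\cS\}$ is nonempty and proper, so this poset has index at most $q-1$. The first statement now follows from Lemma~\ref{lem:index}(i) and (ii). For the second, take $W=\Pi$ and $N=q(R+1)-\bar n-1$, and use~\eqref{eq:sizes}. If this $N$ is negative, there is nothing to prove.
\end{proof}

For the rest of this subsection, suppose that each $X\in\cS$ is assigned a finite set $\kappa(X)$ of colors, with $\kappa(X)\subseteq\kappa(X')$ whenever $X\subseteq X'$. Let $\nu$ and $d$ be integers with $1\leq\nu\leq q-1\leq d<\bar n$, and assume the following.
\begin{itemize}
\item[(A)] If $(X_a)_{a\in G}$ is an $\bs$-disjoint family of members of $\cS$, then each color lies in $\kappa(X_a)$ for at most $\nu$ indices $a$.
\item[(B)] If such a family is equitable and has total size $\bar n-d$, then some $\kappa(X_a)$ is nonempty.
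\end{itemize}
Put $\beta=0$ if (B) also holds for families that are not equitable, and $\beta=2q-2$ otherwise. The next lemma is a colorful theorem for arbitrary subcomplexes of $\Pi[\cS]$. Its treatment of equitability follows the idea behind the function $l(-)$ in~\cite{AA,Ali}.

\begin{lemma}\label{lem:weight}
Let $W$ be an invariant subcomplex of $\Pi[\cS]$. Suppose that $\sum_a|\kappa(L_a(\sigma))|\leq d$ for every $\sigma\in W$ for which all the sets $\kappa(L_a(\sigma))$ are nonempty. Then $\ind W\leq d+\beta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:index}(iv), it suffices to find $j\leq d+\beta$ with $\ind W^{(j)}\leq j$.

Call a face of $W$ {\it colored} if the set $\{a\colon\kappa(L_a)\neq\varnothing\}$ is nonempty. The colored faces for which this set is proper form a poset of index at most $q-1$. Send every other colored face to the tuple $(\kappa(L_a))_{a\in G}$, and order tuples by coordinatewise inclusion. The tuples obtained have total size between $q$ and $d$. By (A), none of them is constant, so none is fixed by $G$. Hence the colored faces form a poset of index at most $(q-1)+(d-q+1)=d$.

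If $\beta=0$, then all faces of $W^{(d)}$ are colored by~\eqref{eq:sizes}, and we take $j=d$. Otherwise, write $\bar n-d=qz+b$ with $0\leq b<q$. By (B), a face is colored as soon as all the sets $L_a$ have size at least $z$ and at least $b$ of them are larger.

Suppose that $z\geq1$, and take $j=d+q-1+b$. Every face of $W^{(j)}$ satisfies $\sum_a|L_a|\geq q(z-1)+1$. The uncolored faces of $W^{(j)}$ fall into three invariant classes, the last two of which are empty if $b=0$.
\begin{enumerate}
\item Some $|L_a|$ is less than $z$. Then $\{a\colon|L_a|\geq z\}$ is nonempty and proper, so this class has index at most $q-1$.
\item All $|L_a|$ equal $z$. The tuples $(L_a)_{a\in G}$ of this kind form an antichain. None is constant, since $z\geq1$ and $s_i<q$. This class has index at most $1$.
\item All $|L_a|$ are at least $z$, and $\{a\colon|L_a|>z\}$ has between $1$ and $b-1$ elements. For $b\geq1$, this class has index at most $b-1$.
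\end{enumerate}
Adding up gives $\ind W^{(j)}\leq d+(q-1)+b=j$. Finally, if $z=0$, then $b\geq1$, and we take $j=d+b-1=\bar n-1$. Now every uncolored face of $W^{(j)}$ belongs to the third class, and again $\ind W^{(j)}\leq j$.
\end{proof}

\begin{proposition}\label{prop:key}
If $|\kappa(X)|\leq m$ for all $X\in\cS$ and $d=\nu m$, then $\ind\Pi[\cS]\leq qm+\beta$.
\end{proposition}

\begin{proof}
Let $W$ consist of the faces of $\Pi[\cS]$ all of whose vertices $v$ satisfy $\sum_a|\kappa(L_a(v))|\leq d$. This is an invariant subcomplex. Since $L_a(\sigma)\subseteq L_a(v)$ for each vertex $v$ of $\sigma$, Lemma~\ref{lem:weight} gives $\ind W\leq d+\beta$.

Any other face $\sigma$ of $\Pi[\cS]$ has a vertex $v$ with $\sum_a|\kappa(L_a(v))|>\nu m$. By (A), the sets $\kappa(L_a(v))$ together contain more than $m$ colors. They are contained in the sets $\kappa(U_a(\sigma))$, each of which has at most $m$ elements. Therefore the tuple $(\kappa(U_a(\sigma)))_{a\in G}$ is not constant, and its total size lies between $d+1$ and $qm$. Lemma~\ref{lem:index}(i) and (iii) give $\ind(\Pi[\cS]\setminus W)\leq qm-d$, and Lemma~\ref{lem:index}(ii) completes the proof.
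\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need one elementary lemma. It adapts to multiplicities the standard exchange argument for the two-color case of~\eqref{eq:AFL}. We write $\one_X$ for the indicator vector of $X$.

\begin{lemma}\label{lem:exchange}
Let $h\geq1$ and $\bw\in\{0,\ldots,h\}^n$. Let $0\leq k_1\leq\cdots\leq k_h\leq k_1+1$ be integers with $\sum_iw_i\geq\sum_jk_j+h-1$. Then there is a $\bw$-disjoint family of $h$ edges of $\HH$, or a $\bw$-disjoint family of independent sets of sizes $k_1,\ldots,k_h$.
\end{lemma}

\begin{proof}
We use induction on $h$. Put $B=\{i\colon w_i=h\}$ and $S=\{i\colon w_i>0\}$. If $|B|\geq k_h$, we take either $h$ copies of an edge inside $B$ or, if $B$ is independent, subsets of $B$. This covers $h=1$.

Otherwise, consider the $k_h$-sets $F$ with $B\subseteq F\subseteq S$. Some $h$ of them form a $\bw$-disjoint family. Indeed, deal out $w_i$ consecutive copies of each $i$ cyclically to $h$ sets. Each set contains $B$ and has at least $k_h$ elements, because $\sum_iw_i\geq hk_h$, and we discard surplus elements outside $B$. So we are done if all the sets $F$ are independent, or if none is.

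In the remaining case, since the sets $F$ are connected by single exchanges, an independent one and a dependent one differ by one exchange. Their union $F'$ has $k_h+1$ elements and contains both an edge and an independent $k_h$-set. Apply the induction hypothesis to $\bw-\one_{F'}\in\{0,\ldots,h-1\}^n$ and $k_1,\ldots,k_{h-1}$, and add the appropriate subset of $F'$.
\end{proof}

For a coloring $c$ of $\KG^r_{\bs}(\HH)$ and $X\subseteq[n]$, let $c[X]=\{c(e)\colon e\in E(\HH),\ e\subseteq X\}$. Call $X$ {\it admissible} if $X$ and some $r-1$ edges of $\HH$ form an $\bs$-disjoint family. The admissible sets form a hereditary family, and an admissible set $X$ with $|c[X]|\geq M$ yields a colorful $M$-star.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat both definitions of $M$ at once, and refer to that of part (c) as the {\it plain case}. Fix a proper coloring $c$. We may assume that $M\geq2$. Use Subsection~\ref{sec:tools} with $q=r$, and put
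$$m=M-1,\qquad d=(r-1)m,\qquad u=d-r+2,\qquad \bar n-d=rz+b\quad(0\leq b<r).$$
Then $d<\ecd^r_{\bs}(\HH)\leq\bar n$, and in the plain case $d<\cd^r_{\bs}(\HH)$. Hence $\kappa(X)=c[X]$ satisfies (A) and (B) on any hereditary family, with $\nu=r-1$. In the plain case, $\beta=0$.

\begin{claim}\label{cl:robust}
Let $X$ be non-admissible, and let $F\subseteq[n]$ satisfy $|X\setminus F|\leq u$ and $|F|=z$. Then $F$ contains an edge. In the plain case, the condition $|F|=z$ is not needed.
\end{claim}

Suppose that $F$ is independent. Then $\bar n-d-|F|\geq0$; in the plain case this holds because $d<\cd^r_{\bs}(\HH)$. The entries of $\bw=\bs-\one_{X\cup F}$ add up to at least
$$\bar n-|F|-u=(\bar n-d-|F|)+r-2.$$
As $X$ is not admissible, no $r-1$ edges are $\bw$-disjoint. By Lemma~\ref{lem:exchange}, there is an equitable $\bw$-disjoint family of $r-1$ independent sets of total size $\bar n-d-|F|$. Adding $F$ gives an $\bs$-disjoint family of $r$ independent sets of total size $\bar n-d$. If $|F|=z$, all of them have size $z$ or $z+1$. This contradicts the choice of $d$ and proves the claim.

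\begin{claim}\label{cl:adm}
Let $\sigma$ be a face of $\Pi$ with $\dim\sigma\leq2u$ and $|U_a(\sigma)|\leq z+u$ for all $a$. Then some $U_a(\sigma)$ is admissible. In the plain case, the condition on the sizes is not needed.
\end{claim}

Write $U_a=U_a(\sigma)$ and $Z_a=Z_a(\sigma)$. At most one pair of distinct indices $a,a'$ satisfies $|Z_a\cap Z_{a'}|>u$. Indeed, given two such pairs, an element of one intersection contributes at least $1$ to $\dim\sigma$, and an element of both contributes at least $2$, so that $\dim\sigma>2u$. Since $r\geq3$, we can therefore choose $a_0$ with $|Z_{a_0}\cap Z_a|\leq u$ for all $a\neq a_0$.

The face $\sigma$ has vertices $v$ with $L_{a_0}(v)=U_{a_0}$. Among them, choose one that minimizes the largest of the numbers $\lambda_a=|U_a\setminus L_a(v)|$. We show that all $\lambda_a$ are at most $u$. By~\eqref{eq:sizes}, $\sum_a\lambda_a\leq2u$. So if $\lambda_a>u$, then all the other numbers are less than $u$. Moreover, the choice of $a_0$ gives an element $i\in U_a\setminus L_a(v)\subseteq Z_a$ with $i\notin Z_{a_0}$. There is an index $a'$ with $i\in Z_{a'}\cap L_{a'}(v)$, and $a'\neq a,a_0$. Moving $i$ from part $a'$ to part $a$ gives a vertex of $\sigma$ with a smaller maximum, a contradiction.

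Put $F_a=L_a(v)$ for $a\neq a_0$. These $r-1$ sets and $U_{a_0}$ form an $\bs$-disjoint family, and $|U_a\setminus F_a|\leq u$. Outside the plain case, we adjust them to have size exactly $z$ while keeping both properties. Their total size is $\bar n-|U_{a_0}|\geq\bar n-z-u\geq(r-1)z$. As long as some $|F_a|<z$, there is thus an $F_{a'}$ with $|F_{a'}|>z$, and we move an element of $F_{a'}\setminus F_a$ to $F_a$. Afterwards we discard surplus elements. A set that began with at most $z$ elements has only grown. Any other set ends as a $z$-subset of $U_a$, and $|U_a|\leq z+u$. So $|U_a\setminus F_a|\leq u$ still holds.

If no $U_a$ with $a\neq a_0$ is admissible, then every $F_a$ contains an edge by Claim~\ref{cl:robust}, and so $U_{a_0}$ is admissible. This proves Claim~\ref{cl:adm}.

\medskip
\noindent{\bf Large $m$.} Suppose that there is no colorful $M$-star, and let $\cS$ be the family of admissible sets. Then $|c[X]|\leq m$ on $\cS$, and Proposition~\ref{prop:key} gives
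\begin{equation}\label{eq:upper}
\ind\Pi[\cS]\leq rm+\beta.
\end{equation}

In the plain case, let $m\geq4$ and $N=rm+r-1$. Then $2u-N=(r-2)m-3r+5\geq0$. Claim~\ref{cl:adm} and Lemma~\ref{lem:room} with $W=\Pi$ give $\ind\Pi[\cS]\geq rm+1$, contrary to~\eqref{eq:upper}.

In the general case, let $W=\Pi[\cS_{z+u}]$ and $N=rm+3r-3$. By Lemma~\ref{lem:room},
$$\ind W>r(z+u)-\bar n=ru-d-b\geq(r-1)u-2r+3.$$
Hence, whenever
\begin{equation}\label{eq:cond}
N\leq2u\qquad\text{and}\qquad N\leq(r-1)u-2r+3,
\end{equation}
Claim~\ref{cl:adm} and Lemma~\ref{lem:room} give $\ind\Pi[\cS]\geq rm+2r-1$, again contrary to~\eqref{eq:upper}. The first inequality in~\eqref{eq:cond} says that $(r-2)m\geq5r-7$. For $r\geq4$ and $m\geq3$ it implies the second, because $u\geq2r-1$. For $r=3$, the second says that $m\geq11$. Thus a colorful $M$-star exists if $r\geq5$ and $m\geq6$, if $r=4$ and $m\geq7$, and if $r=3$ and $m\geq11$. This proves all the statements about stars.

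\medskip
\noindent{\bf Small $m$.} It remains to find a neighborhood $\cN[A]$ with $m+1$ colors when $m\leq r$, and when $r=4$ and $m\in\{5,6\}$. Let $\cS$ now consist of all subsets of $[n]$. Since $\ind\Pi=\infty$, the hypothesis of Lemma~\ref{lem:weight} fails for $W=\Pi$. So there is an $\bs$-disjoint family $X_1,\ldots,X_r$ whose color sets $C_a=c[X_a]$ are nonempty and satisfy $\sum_a|C_a|\geq(r-1)m+1$. As $c$ is proper, $|\bigcup_aC_a|\geq m+1$. For any $a$, and any choice of one color from each of the other $r-1$ sets, some $\cN[A]$ carries all of $C_a$ together with the chosen colors.

Let $C_1$ be a largest color set. If $|C_1|\geq m$, we are done, after adding a color outside $C_1$ if necessary. This is Meunier's argument for~\eqref{eq:Meu}. It settles the case $m\leq r$, in which $(r-1)m+1>r(m-1)$.

Finally, let $r=4$, $m\in\{5,6\}$, and $|C_1|<m$. Then $\sum_a(m-1-|C_a|)\leq m-5\leq1$. So $|C_1|=m-1$, at most one set is smaller, and such a set has size $m-2$. At least two colors lie outside $C_1$. If two of the other sets are not contained in $C_1$, we can add two distinct colors to $C_1$. Otherwise, we may assume that $C_2,C_3\subseteq C_1$ and $|C_4\setminus C_1|\geq2$. If $|C_4|=m-1$, then $|C_1\setminus C_4|\geq2$ and one of $C_2,C_3$ equals $C_1$, so we can add two colors to $C_4$. If $|C_4|=m-2$, then $|C_1\setminus C_4|\geq3$ and $C_1=C_2=C_3$, so we can add three colors to $C_4$. In each case we reach $m+1$ colors.
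\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

We combine Proposition~\ref{prop:key} with the reduction of K\v{r}\'{\i}\v{z}~\cite{Kri}, in the equitable form used in~\cite{AA}. That reduction normally requires a bound on the total number of colors. Here it is applied only inside sets that see few colors. In this subsection, $\Pi$ is the polytope with $q$ parts.

\begin{lemma}\label{lem:kriz}
Let $r=qh$, where $q$ is a prime power and $h\geq2$, and let $1\leq s_i<q$ for all $i$. Let $c$ be a proper coloring of $\KG^r_{\bs}(\HH)$, and let $m\geq1$ satisfy $(r-1)m<\ecd^r_{\bs}(\HH)$. Then $\Pi$ has a face $\sigma$ with $\dim\sigma\leq qm+3q-3$ and $|c[U_a(\sigma)]|>m$ for all $a$. If $(r-1)m<\cd^r_{\bs}(\HH)$, we can require $\dim\sigma\leq qm+q-1$.
\end{lemma}

\begin{proof}
Let $\cS=\{Y\subseteq[n]\colon|c[Y]|\leq m\}$. For $Y\in\cS$, let $\kappa(Y)\subseteq c[Y]$ be the set of colors that appear on $h$ pairwise disjoint edges inside $Y$. Since $c$ is proper, (A) holds with $\nu=q-1$.

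We check (B) with $d=(q-1)m$. Let $(Y_a)_{a\in G}$ be an $\bs$-disjoint family in $\cS$ of total size $\bar n-d$, with every $\kappa(Y_a)$ empty. Let $\HH[Y_a]$ be the subhypergraph induced by $Y_a$. Then $c$ colors $\KG^h(\HH[Y_a])$ properly with at most $m$ colors, so~\eqref{eq:AA} gives $\ecd^h(\HH[Y_a])\leq(h-1)m$. After discarding elements, we find in $Y_a$ an equitable family of $h$ disjoint independent sets of total size exactly $\max\{0,|Y_a|-(h-1)m\}$. Together these form an $\bs$-disjoint family of $r$ independent sets of total size at least
$$\bar n-(q-1)m-q(h-1)m=\bar n-(r-1)m.$$
This is impossible if $(r-1)m<\cd^r_{\bs}(\HH)$, so then $\beta=0$. If $(Y_a)$ is equitable, the $q$ totals lie in $\{y,y+1\}$ for some $y$, and all $r$ sets have size $\lfloor y/h\rfloor$ or $\lfloor y/h\rfloor+1$. This contradicts $(r-1)m<\ecd^r_{\bs}(\HH)$, so (B) holds.

By Proposition~\ref{prop:key}, $\ind\Pi[\cS]\leq qm+\beta$. Lemma~\ref{lem:room}, with $W=\Pi$ and $N=qm+\beta+q-1$, now shows that some face of dimension at most $N$ has no $U_a$ in $\cS$.
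\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix a proper coloring, put $m=M-1\geq6k+3$, and take $\sigma$ from Lemma~\ref{lem:kriz}. Let $U_1,U_2,U_3$ be the sets $U_a(\sigma)$ for three distinct indices. It suffices to show that one of them is admissible, so suppose that none is.

Let $I=\{i\colon s_i=1\}$. Any $r-1$ pairwise disjoint edges avoiding $U_j\cap I$ would make $U_j$ admissible. Hence the union $D_j$ of a maximal family of pairwise disjoint edges avoiding $U_j\cap I$ satisfies $\sum_{i\in D_j}s_i\leq(r-2)k$. Let $D$ consist of $D_1\cup D_2\cup D_3$ and of the elements of $I$ that lie in at least two of $U_1,U_2,U_3$. There are at most $\dim\sigma$ elements of the latter kind. Using $q\leq r/2$ and $m\geq6k+3$, we get
$$\sum_{i\in D}s_i\leq qm+3q-3+3(r-2)k\leq(r-1)m.$$
The sets $I_j=(U_j\cap I)\setminus D$ are pairwise disjoint. By the choice of $D_j$, a subset of $[n]\setminus D$ that misses some $I_j$ is independent.

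We may assume that $I_2$ is the largest of the three. Order $I\setminus D$ so that $I_1$ comes first and $I_3$ comes last; at least a third of its elements lie between them. Cut this order into $r$ intervals whose lengths differ by at most one. Since $r\geq3$, no interval meets both $I_1$ and $I_3$. Now take the elements $i\notin I\cup D$ one at a time, and add each to $s_i$ of the currently smallest sets. The result is an equitable $\bs$-disjoint family of $r$ independent sets of total size at least $\bar n-(r-1)m$. This contradicts $(r-1)m<\ecd^r_{\bs}(\HH)$.
\end{proof}

\section{Comparing the local chromatic number with the chromatic number}\label{sec:compare}

In this section $\bs=(1,\ldots,1)$. We first give families for which the two parameters agree, and then turn to the remaining cases.

\subsection{Exact values}

For prime powers $r$, Theorem~\ref{thm:usual} follows from Theorem~\ref{thm:main}(c) and~\eqref{eq:AFL}, since the colorability defect of the complete $k$-uniform hypergraph is $n-r(k-1)$. Every other $r\geq3$ has an odd prime factor, so the next proposition completes its proof.

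\begin{proposition}\label{prop:usual}
Let $q\geq3$ be a prime power that properly divides $r$. If $n\geq\frac{q-1}{q-2}\,rk$, then $\chi_\ell(\KG^r(n,k))=\chi(\KG^r(n,k))$.
\end{proposition}

\begin{proof}
Put $x=n-rk$ and $m=\chi(\KG^r(n,k))-1\geq1$. Then $rk\leq(q-2)x$ and $(r-1)m\leq x+r-1$, so $qm\leq x+q$. Given a proper coloring, take a face $\sigma$ of dimension at most $qm+q-1$ from Lemma~\ref{lem:kriz}. By~\eqref{eq:sizes},
$$\sum_a|U_a(\sigma)|\leq rk+2x+2q-1<q(x+k+1).$$
So some $U_a(\sigma)$ has at most $x+k=n-(r-1)k$ elements. This set is admissible and sees more than $m$ colors.
\end{proof}

Besides~\eqref{eq:Meu}, there is the simple bound $\chi_\ell(\KG^r(n,k))\geq\chi(\KG^r(n,k))-k$. It holds because every neighborhood contains a copy of $\KG^r(n-(r-1)k,k)$; compare~\cite{Ali}. Theorem~\ref{thm:usual} can exceed both bounds by an arbitrary amount. For instance, let $r\geq3$ be prime and $n=2rk$. The two bounds are then $k+2$ and $1+\lceil(k+1)/(r-1)\rceil$, whereas the true value is $k+1+\lceil(k+1)/(r-1)\rceil$.

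The equitable defect matters here as it does in~\cite{AA}. Let $k\geq2$, $a\geq rk-1$, and $n\geq a+r$, and let $\HH(n,k,a)$ consist of the $k$-subsets of $[n]$ not contained in a fixed $a$-set. It is shown in~\cite[Section~3]{AA} that this hypergraph has $\ecd^r=n-a$ and $\cd^r=\max\{0,n-a-(r-1)(k-1)\}$, and that~\eqref{eq:AA} is an equality for it. So, for every prime power $r\geq4$, Theorem~\ref{thm:main}(b) gives
$$\chi_\ell\big(\KG^r(\HH(n,k,a))\big)=\left\lceil\frac{n-a}{r-1}\right\rceil,$$
even when the ordinary defect vanishes.

\subsection{The remaining cases}

Theorem~\ref{thm:usual} does not apply when $r$ is not a prime power and $n<2rk$. In that range we can still use a nearby prime power.

\begin{proposition}\label{prop:near}
Let $r\geq4$ and $n\geq rk$, and let $q$ be the least prime power with $q\geq r$. Then
$$\chi_\ell(\KG^r(n,k))\geq\left\lceil\frac{n-q(k-1)}{r-1}\right\rceil.$$
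\end{proposition}

\begin{proof}
Let $c$ attain $m=\chi_\ell(\KG^r(n,k))\geq2$, and suppose that $d=(r-1)m<n-q(k-1)$. There is a power of two between $r$ and $2r-2$, so $q\leq d$. All sets of size at most $R=n-(r-1)k$ are admissible, and hence see at most $m$ colors. On $\cS_R$, the assignment $\kappa(X)=c[X]$ satisfies (A) and (B) with $\nu=r-1$ and $\beta=0$. Lemma~\ref{lem:room} and Proposition~\ref{prop:key} give $qR-n+1\leq qm$. On the other hand, $n\geq q(k-1)+d+1$ implies
\begin{align*}
qR-n+1-qm&\geq q(q-r)(k-1)+m\big(q(r-2)-(r-1)\big)-q(r-2)\\
&\geq q(r-2)-2(r-1)>0,
\end{align*}
a contradiction.
\end{proof}

Thus the two parameters of $\KG^r(n,k)$ always differ by at most $\lceil(q-r)(k-1)/(r-1)\rceil$. We expect that none of the restrictions in our theorems on the local chromatic number is needed.

\begin{conjecture}\label{conj}
For every $r\geq3$ and every hypergraph $\HH$ such that $\KG^r(\HH)$ has an edge,
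$$\chi_\ell(\KG^r(\HH))\geq\left\lceil\frac{\ecd^r(\HH)}{r-1}\right\rceil.$$
\end{conjecture}

Theorems~\ref{thm:main} and~\ref{thm:all} reduce this to two situations. The first is $r=3$ with $9\leq\ecd^3(\HH)\leq22$. In the second, $r$ is not a prime power and $\ecd^r(\HH)\leq(r-1)(6k+3)$, where $k$ is the largest size of an edge. There Lemma~\ref{lem:kriz} still produces sets with enough colors, but they may be too large to leave room for $r-1$ further edges.

\begin{thebibliography}{99}

\bibitem{AA} R.~Abyazi Sani and M.~Alishahi, A new lower bound for the chromatic number of general Kneser hypergraphs, {\it European J. Combin.} 71 (2018), 229--245.

\bibitem{AJS} S.~Alipour, A.~Jafari, and S.~Shaebani, Generalized Kneser hypergraphs and a new variant of colorability defect, arXiv:2611.38200.

\bibitem{Ali} M.~Alishahi, Colorful subhypergraphs in uniform hypergraphs, {\it Electron. J. Combin.} 24(1) (2017); arXiv:1605.06701.

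\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz, The chromatic number of Kneser hypergraphs, {\it Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{ACCFS} J.~Aslam, S.~Chen, E.~Coldren, F.~Frick, and L.~Setiabrata, On the generalized Erd\H{o}s--Kneser conjecture: proofs and reductions, {\it J. Combin. Theory Ser. B} 135 (2019), 227--237.

\bibitem{AJ1} S.~Azarpendar and A.~Jafari, On some topological and combinatorial lower bounds on the chromatic number of Kneser type hypergraphs, {\it J. Combin. Theory Ser. B} 146 (2021), 372--381.

\bibitem{AJ2} S.~Azarpendar and A.~Jafari, Lower bounds for the chromatic number of certain Kneser-type hypergraphs, {\it European J. Combin.} 110 (2023), 103664.

\bibitem{Bro} K.~S.~Brown, {\it Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Dol} V.~L.~Dol'nikov, A certain combinatorial inequality, {\it Sibirsk. Mat. Zh.} 29(3) (1988), 53--58.

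\bibitem{EFH} P.~Erd\H{o}s, Z.~F\"uredi, A.~Hajnal, P.~Komj\'ath, V.~R\"odl, and \'A.~Seress, Coloring graphs with locally few colors, {\it Discrete Math.} 59 (1986), 21--34.

\bibitem{KV} R.~N.~Karasev and A.~Yu.~Volovikov, Knaster's problem for almost $(Z_p)^k$-orbits, arXiv:0905.2047.

\bibitem{Kri} I.~K\v{r}\'{\i}\v{z}, Equivariant cohomology and lower bounds for chromatic numbers, {\it Trans. Amer. Math. Soc.} 333 (1992), 567--577; correction, 352 (2000), 1951--1952.

\bibitem{Lov} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\it J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Mat} J.~Matou\v{s}ek, {\it Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Meu} F.~Meunier, Colorful subhypergraphs in Kneser hypergraphs, {\it Electron. J. Combin.} 21(1) (2014), P1.8.

\bibitem{Vol} A.~Yu.~Volovikov, On the index of $G$-spaces, {\it Sb. Math.} 191 (2000), 1259--1277.

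\bibitem{Zie} G.~M.~Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, {\it Invent. Math.} 147 (2002), 671--691; erratum, 163 (2006), 227--228.

\end{thebibliography}

\end{document}
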